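\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\U}{{\rm U}}
\newcommand{\PQ}{{\rm PQ}}
\newcommand{\V}{{\cal V}}
\newcommand{\E}{{\cal E}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE\bf High-quality SO(10) axion\\[2mm] from a residual flavour U(1)}
\vspace{8mm}
\begin{quote}
The gauge group $\SO(10)\times\SU(3)_f$ is known to give an accidental
Peccei-Quinn (PQ) symmetry, whose quality has so far been adequate only for
$f_a\lesssim 6\times10^8$ GeV. We show that the same gauge group, with the same
fermions, can protect the axion to arbitrarily high order. The flavour group is
broken at the unification scale $M$ to a U(1) under which the spinor Higgs has
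charge $n\geq3$. At any loop order, PQ-breaking operators suppressed by a cut-off
$\Lambda$ then contribute to the axion potential at most at order
$V^{d}/(\Lambda^2M^{d-6})$, where $V$ is the PQ scale and $d=6n+3$. For $n=4$,
$M=10^{16}$ GeV and unit coefficients, the quality bound becomes
$f_a\lesssim10^{12}$ GeV, even if $\Lambda$ is as low as $10^{17}$ GeV. The domain
wall number is one, and the fermion mass textures are compatible with arbitrary
masses and mixings. A second Higgs doublet is expected below about 100 TeV.
\end{quote}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\section{Introduction}

The Peccei-Quinn (PQ) solution of the strong CP problem \cite{PQ} needs a global
symmetry whose explicit breaking, apart from the QCD anomaly, is extraordinarily
small. Such a symmetry should be a consequence of gauge invariance \cite{GHW},
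and it should survive the higher-dimensional operators expected at the cut-off
\cite{BS,KMR,Holman}. The second requirement, known as PQ quality, becomes harder
to meet as the decay constant $f_a$ grows. It is particularly demanding at
$f_a\sim10^{12}$ GeV, where a misalignment angle of order one gives the observed
dark matter density.

Building on an idea of Chang and Senjanovi\'c \cite{CS}, Di Luzio \cite{DL} showed
that an accidental PQ symmetry follows from gauging the $\SU(3)_f$ that rotates
the three families of SO(10). He identified the first dangerous operator at
dimension nine and obtained $f_a\lesssim3\times10^8$ GeV. Di Luzio, Landini,
Mescia and Susi\v c \cite{DLMS} refined the analysis and constructed a Pati-Salam
version. In both models they found that the leading tree-level terms scale as
$V^{11}$ and $v^2V^6$, where $V$ and $v$ are the PQ and electroweak vacuum
expectation values (VEVs). Their bound is $f_a\lesssim5.6\times10^8$ GeV, and they
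warned that loops can exceed the tree-level estimates.

Larger values of $f_a$ have been reached in SO(10) by means of gauge interactions
unrelated to flavour. The $\SO(10)\times\U(1)_a$ model of Babu, Dutta and
Mohapatra \cite{BDM1,BDM2}, which contains additional quarks, has $d=13$ and
$f_a<4.2\times10^{11}$ GeV. This figure assumes an operator coefficient $1/12!$,
and it becomes $9\times10^{10}$ GeV for a unit coefficient. Other constructions use
supersymmetry with an extra U(1) \cite{BB}, or a new confining force \cite{Vecchi}.

Here we show that no further gauge factor is needed. We keep the gauge group and
the fermions of Ref.~\cite{DL} and change only the scalar sector, so that the
protection comes from a Cartan generator of $\SU(3)_f$ in addition to the centre.
Our results are the following: $i)$ the axion potential induced by ultraviolet
(UV) physics starts at order $V^{6n+3}$, where the integer $n\geq3$ is fixed by
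the flavour representation of one Higgs field; $ii)$ this holds at every loop
order, with fermionic operators and the exchange of heavy and light states
included; $iii)$ the domain wall number is one; $iv)$ the textures selected by
the mechanism accommodate any quark and lepton spectrum. For $n=4$ the bound on
$f_a$ is three orders of magnitude above those of Refs.~\cite{DL,DLMS}. It is
about one order of magnitude above that of Ref.~\cite{BDM1} at equal coefficients.
The price is a larger Higgs sector and a specific tuned spectrum of scalars,
which we state in full.

Several ingredients are borrowed. Protection by a gauged U(1) with unequal scalar
charges is due to Barr and Seckel \cite{BS}. It was combined with flavour in
Ref.~\cite{Cheung}, which gauges a separate U(1) next to $\SU(3)_f$. Two recent
non-unified models obtain the mixing of the two Higgs doublets from a
higher-dimensional operator, as we do. One has a gauged abelian flavour symmetry
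\cite{BCT} and the other a discrete $\mathbb Z_4\times\mathbb Z_3$ symmetry
\cite{SY}. That heavy fields can undo a naive quality estimate was stressed in
Ref.~\cite{Bonnefoy}. What we add is the realization of such a structure inside
$\SO(10)\times\SU(3)_f$, and a selection rule that controls all of these effects
at once.

Sect.~\ref{sec:model} defines the model, and Sect.~\ref{sec:quality} derives the
bound on the axion potential. The physical axion is identified in
Sect.~\ref{sec:axion}. Fermion masses and gauge couplings are treated in
Sect.~\ref{sec:flavour}, and numerical estimates are given in
Sect.~\ref{sec:pheno}. We conclude in Sect.~\ref{sec:concl}.
App.~\ref{app:vacuum} exhibits a renormalizable potential with the required vacuum.

\section{From the centre to a Cartan generator}
\label{sec:model}

The field content is given in Table~\ref{tab:fields}. The three families form
$\psi_{16}$, and sixteen SO(10) singlets $\psi_1$, called anomalons, cancel the
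$\SU(3)_f^3$ anomaly. The Yukawa interactions are
\begin{equation}
{\cal L}_Y=\psi_{16}\psi_{16}\left(y_{10}\,\phi_{10}+y_{120}\,\phi_{120}
+y_{\overline{126}}\,\phi_{\overline{126}}\right)+{\rm h.c.}
\end{equation}
The spinor Higgs $\phi_{16}$ belongs to the flavour representation ${\bf R}_n$
with Dynkin labels $(p,q)$, where
\begin{equation}
p+q=n\,,\qquad p-q=\begin{cases}-1 & n\ \text{odd},\\ +2 & n\ \text{even}.\end{cases}
\end{equation}
The choice of Ref.~\cite{DL} is ${\bf R}_1=\overline{\bf 3}$. For $n=3,4,5$ the
dimensions are 15, 24 and 42.

\begin{table}[t]
$$\begin{array}{c|c|cc|c|c}
\text{Field}&\text{Lorentz}&\SO(10)&\SU(3)_f&z&\U(1)_{\PQ}\\ \hline
\psi_{16}&(1/2,0)&16&{\bf 3}&-e^{i\pi/6}&1\\
\psi_1\ (\times16)&(1/2,0)&1&\overline{\bf 3}&-e^{i\pi/3}&2\\ \hline
\phi_{10},\ \phi_{\overline{126}}&(0,0)&10,\ \overline{126}&\overline{\bf 6}&e^{-i\pi/3}&-2\\
\phi_{120}&(0,0)&120&{\bf 3}&e^{-i\pi/3}&-2\\
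\phi_{16}&(0,0)&16&{\bf R}_n&e^{-i\pi/6}&-1\\ \hline
\phi_{45},\ \phi_{54}&(0,0)&45,\ 54&{\bf 1}&1&0\\
A,\ \Xi&(0,0)&1&{\bf 8}&1&0\\
\Theta&(0,0)&1&{\bf 10}&1&0
\end{array}$$
\caption{Fields and charges. The scalars $\phi_{45}$, $\phi_{54}$ and $A$ are real
and the others are complex. The element $z$ generates the centre of the gauge group.}
\label{tab:fields}
\end{table}

For every $n$ the cubic coupling $\phi_{16}^2\phi_{10}^*$ exists, and it fixes the
PQ charge of $\phi_{16}$. To construct it, contract the $\min(p,q)$ upper flavour
indices of each $\phi_{16}$ with as many lower indices of the other. For odd $n$,
each copy is left with one lower index, which is contracted with $\phi_{10}^*$.
For even $n$, each copy is left with two upper indices, which are joined to
$\phi_{10}^*$ by two $\epsilon$ tensors. Both contractions are symmetric in the two
copies, as is the SO(10) contraction.

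Let $z$ be the central element that acts as $i$ on a 16 and as $e^{2\pi i/3}$ on
a ${\bf 3}$. Table~\ref{tab:fields} shows that, on a field of spin $S$,
\begin{equation}
\label{eq:centre}
e^{i\pi\,\PQ/6}=(-1)^{2S}\,z\,.
\end{equation}
Every gauge- and Lorentz-invariant operator therefore has
\begin{equation}
\label{eq:j}
\PQ=-12j\,,\qquad j\in\mathbb Z\,.
\end{equation}
No field has $|\PQ|$ larger than twice its mass dimension, so an operator with
$j\neq0$ has dimension at least six. The PQ symmetry is thus accidental.

We now break the gauge symmetry in two steps. Define the flavour generator
\begin{equation}
F={\rm diag}(1,-1,0)\,.
\end{equation}
At the unification scale $M$, the fields $\phi_{45}$ and $\phi_{54}$ acquire VEVs,
together with $\vev{A}=MF$ and $\vev{\Theta^{333}}=M$. This gives
\begin{equation}
\label{eq:chain}
\SO(10)\times\SU(3)_f\ \to\ \SU(3)_c\times\SU(2)_L\times\U(1)_R\times\U(1)_{B-L}
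\times\U(1)_F\,,
\end{equation}
with $z$ and $\U(1)_{\PQ}$ also unbroken. At the scale $V\ll M$, three Standard
Model (SM) singlets $\chi$, $\Delta$ and $\xi$ complete the breaking to the SM.
They are accompanied by four Higgs doublets, with the charges
\begin{equation}
\label{eq:light}
\begin{array}{c|ccccc}
&\chi\subset\phi_{16}&\Delta\subset\phi_{\overline{126}}&\xi\subset\Xi&
H^{(0)}_{u,d}&H^{(1)}_{u,d}\\ \hline
B-L&1&-2&0&0&0\\
F&n&0&1&0&1\\
\PQ&-1&-2&0&-2&-2
\end{array}
\end{equation}
The doublets are combinations of those in $\phi_{10}$, $\phi_{120}$ and
$\phi_{\overline{126}}$. The field $\chi$ is the unique flavour component with the
largest value of $F$, namely $p+q=n$.

We use the notation
\begin{equation}
\epsilon=\frac VM\,,\qquad \eta=\frac M\Lambda\,,\qquad \kappa=n-\frac12\,,\qquad
\mu^2=M^2\epsilon^{2n+1}=V^2\epsilon^{2\kappa}\,,
\end{equation}
where $\Lambda$ is the cut-off. Our assumptions are the following.
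\begin{itemize}
\item[(A1)] The only component of $\phi_{16}$ lighter than $M$ is $\chi$. Any other
scalar lighter than $M$ has either $F=0$, or $F=1$ and $B-L=0$. This covers the
fields in Eq.~(\ref{eq:light}) and leaves room for more.
\item[(A2)] The masses and cubic couplings of these scalars are at most of order $V$.
The states left far below $V$ are the SM fermions and gauge bosons, the anomalons,
the axion, and two doublets $H_u$, $H_d$ with masses at most of order $\mu$.
All other states of the intermediate theory have masses of order $V$.
\item[(A3)] All gauge-invariant operators are present at the cut-off, with arbitrary
phases and with coefficients at most of order one in units of $\Lambda$.
\end{itemize}
Like any hierarchy in a non-supersymmetric unified theory, (A1) and (A2) require
tuning. The tuned parameters are all PQ-conserving, and
App.~\ref{app:vacuum} shows how the spectrum can be arranged. The origin of the
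scale $\mu$ is explained in Sect.~\ref{sec:mu}.

\section{Peccei-Quinn quality}
\label{sec:quality}

Consider a monomial in the three singlets, with net powers $\nu$ of $\chi$,
$\nu_\Delta$ of $\Delta$ and $\nu_\xi$ of $\xi$. Invariance under $B-L$ and $F$
requires $\nu_\Delta=\nu/2$ and $\nu_\xi=-n\nu$. The PQ charge is then $-2\nu$,
and Eq.~(\ref{eq:j}) gives $\nu=6j$. Up to moduli of the fields, every invariant
is thus a power of
\begin{equation}
\label{eq:inv}
{\cal I}=\chi^6\,\Delta^3\,\xi^{*\,6n}
\end{equation}
or of its conjugate. The dimension of $\cal I$ is $6n+9$.

This alone does not establish PQ quality. The operator $\phi_{10}^6$ is still
allowed, as expected from the determinant argument of Ref.~\cite{DNS}. Loops can
close its legs, and light propagators can trade powers of $1/M$ for powers of
$1/V$. Taking these effects into account, we shall prove that for $n\geq3$ the
UV contribution to the axion potential obeys
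\begin{equation}
\label{eq:main}
\boxed{\;|\delta\V|\ \lesssim\ \frac{\mu^6}{\Lambda^2}
=\frac{V^{d}}{\Lambda^2M^{d-6}}\,,\qquad d=6n+3\;}
\end{equation}
at each order of the loop expansion. Here $\lesssim$ omits logarithms and
dimensionless factors that do not depend on $\epsilon$ and $\eta$. As usual, power
divergences are absorbed into the coefficients of (A3).

\subsection{A selection rule}

Take an operator $\cal O$ of the effective theory below $M$, that is, a Lorentz-
and gauge-invariant monomial in light fields, derivatives and field strengths.
Let $D$ be its dimension. Let it contain $\nu_+$ factors $\chi$, $\nu_-$ factors
$\chi^*$, $k_+$ factors $\psi_1$ and $k_-$ factors $\psi_1^\dagger$. Set
$\nu=\nu_+-\nu_-$ and $k=k_+-k_-$, and let $F_1$ be the total $F$ charge of the
anomalons in $\cal O$. With $j$ as in Eq.~(\ref{eq:j}), define
\begin{equation}
\label{eq:ell}
\ell=\kappa\,\nu+2j+F_1+\frac k2\,.
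\end{equation}
This is an additive charge, to which each field contributes separately. We claim
that, for $n\geq2$,
\begin{equation}
\label{eq:rule}
|\ell|\leq\max(D-4,\,0)\,.
\end{equation}
Conjugation reverses the sign of $\ell$, so it suffices to show that $\ell>0$
implies $D-\ell\geq4$.

Call spectators all factors of $\cal O$ other than $\chi$, $\psi_1$ and their
conjugates. Assign to each spectator the number $e=(\text{dimension})+F$. By (A1),
the possibilities are
\begin{equation}
\begin{array}{l|c|c}
\text{spectator}&e&\PQ\\ \hline
\text{scalar with }F=0&1&0,\ \pm2\\
\text{scalar with }F=1&2&0,\ -2\\
\text{its conjugate}&0&0,\ +2\\
\psi_{16},\ \psi_{16}^\dagger&\tfrac12,\ \tfrac32,\ \tfrac52&+1,\ -1\\
\text{derivative, field strength}&1,\ 2&0
\end{array}
\end{equation}
Thus $e\geq0$ and $e\geq-\PQ/2$ for every spectator. Moreover, $e$ is half-odd for
fermions and an integer otherwise. It vanishes only for scalars with $B-L=0$ and
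$\PQ\geq0$.

Let $\E$ be the sum of $e$ over the spectators. Since $\cal O$ is neutral under $F$,
the spectators carry $F=-n\nu-F_1$. Hence
\[
D=\nu_++\nu_-+\tfrac32(k_++k_-)+\E+n\nu+F_1\,.
\]
Subtracting Eq.~(\ref{eq:ell}) gives
\begin{equation}
\label{eq:W}
D-\ell=W-2j\,,\qquad W\equiv\tfrac32\nu_++\tfrac12\nu_-+k_++2k_-+\E\,.
\end{equation}
The spectators also carry $\PQ=-12j+\nu-2k$, so that $\E\geq6j-\nu/2+k$. Therefore
\begin{equation}
\label{eq:Wbound}
W\geq\nu_++\nu_-+2k_++k_-+6j\,.
\end{equation}
For $j\geq1$ this gives $D-\ell\geq4j\geq4$, as required.

Now let $j\leq0$ and $\ell>0$. The integer $t=\nu_++\nu_-+k_++k_-$ is even, because
$\cal O$ contains an even number of SO(10) spinors and an even number of fermions.
The case $t=0$ would give $\ell=2j\leq0$. The case $t=2$ with $\nu_-\geq1$ would give
$\ell\leq\max(0,\tfrac32-\kappa)=0$. So either $t\geq4$, or $t=2$ and $\nu_-=0$.
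In both cases Eq.~(\ref{eq:W}) gives $W\geq2$, which settles $j\leq-1$.

For $j=0$ we need $W\geq4$. This follows from Eq.~(\ref{eq:Wbound}) if $t\geq4$ or
$k_+=2$, and from Eq.~(\ref{eq:W}) if $k_-=2$. Four cases with $t=2$ remain.
\begin{itemize}
\item $\chi\chi$, with $W=3+\E$. The spectators carry $B-L=-2$, so $\E>0$. They
include an even number of fermions, so $\E$ is an integer and $\E\geq1$.
\item $\psi_1\psi_1^\dagger$, with $W=3+\E$. Lorentz invariance requires a derivative
or two more fermions, so $\E\geq1$.
\item $\chi\psi_1^\dagger$, with $W=\frac72+\E$. One more fermion is required, so
$\E\geq\frac12$.
\item $\chi\psi_1$, with $W=\frac52+\E$ and $\E$ half-odd. Suppose that
$\E=\frac12$. The spectators are then one fermion and some scalars with $e=0$.
By Lorentz invariance the fermion is $\psi_{16}$ rather than $\psi_{16}^\dagger$,
so the spectators have $\PQ\geq1$. But $j=0$ requires them to have $\PQ=-1$.
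Hence $\E\geq\frac32$.
\end{itemize}
This proves Eq.~(\ref{eq:rule}).

\subsection{Mixing of the two Higgs doublets}
\label{sec:mu}

The coupling of $H_uH_d$ to the PQ-breaking VEVs has $\nu=\pm2$ and $j=0$. By
Eq.~(\ref{eq:rule}) it cannot occur below dimension $2n+3$. It does occur at that
dimension, through
\begin{equation}
\label{eq:muop}
\frac{1}{M^{2n-1}}\,\chi^2\,\Delta\,\xi^{*\,2n-2}\,
\big(H_u^{(1)}H_d^{(1)}\big)^*+{\rm h.c.}
\end{equation}
This operator conserves PQ and needs no power of $1/\Lambda$. It arises from the
exchange of the heavy doublet in $\phi_{16}$ between the vertices
$\phi_{16}^2\phi_{10}^*$ and
$\phi_{16}^*\phi_{16}\phi_{\overline{126}}\phi_{10}^*$, with insertions of $\xi^*$
lowering the flavour charge along the $\phi_{16}$ lines.

The coefficient of $H_uH_d$ at low energies is therefore of order $\mu^2$.
Minimization of the two-doublet potential gives the pseudoscalar mass
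\begin{equation}
\label{eq:mA}
m_A^2\simeq\frac{2\mu^2}{\sin2\beta}\,,\qquad \tan\beta=\frac{v_u}{v_d}\,.
\end{equation}
The light second doublet in (A2) is thus required if both up and down quarks are
to be massive. We regard $\tan\beta$ as a fixed number.

\subsection{Bound on the axion potential}

We match at $M$, then at $V$, and finally estimate the vacuum energy of the
low-energy theory.

\paragraph{The scale $M$.} An operator with $D\geq4$ has a coefficient
$\lesssim M^{4-D}$. The renormalizable couplings and the VEVs of order $M$ conserve
PQ. An operator with $j\neq0$ therefore needs an insertion of dimension six or more
from (A3), and it carries a further factor $\eta^2$.

\paragraph{The scale $V$.} Regard $\chi$, $\Delta$ and $\xi$ as backgrounds.
Integrating out the states of mass $V$ produces operators ${\cal O}'$ of dimension
$D'$, each multiplied by a function of the backgrounds. Consider a matching diagram,
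with any number of loops, whose non-renormalizable vertices have dimensions $D_i$.
By (A2) and dimensional analysis, its contribution to the coefficient is
\begin{equation}
\label{eq:match}
\lesssim V^{4-D'}\epsilon^{K}\,,\qquad K=\sum_i(D_i-4)\,.
\end{equation}
Assign the charges $\nu$, $j$, $k$ and $\ell$ to ${\cal O}'$ together with its
background factor. Eq.~(\ref{eq:rule}) shows that all terms with $D\leq4$ conserve
$\ell$. The total $\ell$ is thus the sum of the $\ell_i$ of the non-renormalizable
vertices, and
\begin{equation}
\label{eq:K}
K\geq\sum_i|\ell_i|\geq|\ell|\,.
\end{equation}
There is again a factor $\eta^2$ if $j\neq0$. In addition, $K\geq1$ if $k\neq0$,
because PQ conservation forbids every term with $D\leq4$ that changes the number
of anomalons.

It is useful to introduce $Q=(B-L-\PQ)/2$. It equals 1 on $\chi$ and on $H_{u,d}$,
vanishes on $\Delta$ and $\xi$, equals $-1$ on $\psi_1$, and lies in $[-1,0]$ on
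$\psi_{16}$. An invariant has $Q=6j$. If $r$ is the $Q$ charge of the light fields
in ${\cal O}'$, then
\begin{equation}
\label{eq:nur}
\nu=6j-r\,.
\end{equation}

\paragraph{The scale $\mu$.} Hold the axion at a constant value. Its fluctuations
enter through further powers of $a/V$ and do not affect the counting. All remaining
masses and VEVs are at most of order $\mu=V\epsilon^\kappa$. In units of $\mu$, a
vertex ${\cal O}'$ has strength $\epsilon^x$, with
\begin{equation}
x=\kappa(D'-4)+K\,.
\end{equation}
The PQ-conserving masses $H^\dagger H$ are the exception. They are tuned by (A2)
and belong to the propagators. We claim that for $n\geq3$, that is
$\kappa\geq\frac52$, every other vertex satisfies
\begin{equation}
\label{eq:x}
x\geq(2n+1)\,j+\frac k4\,.
\end{equation}

For $j\geq1$, Eqs.~(\ref{eq:K}) and (\ref{eq:nur}) give
\begin{equation}
x-\frac k4\ \geq\ \big[\kappa(6j-4)+2j\big]+\Big[\kappa(D'-r)+F_1+\frac k4\Big]\,.
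\end{equation}
The first bracket is at least $(2\kappa+2)j=(2n+1)j$. The second is a sum over the
factors in ${\cal O}'$. A $\psi_1$ contributes at least $\frac52\kappa-\frac34$, and
a $\psi_1^\dagger$ at least $\frac12\kappa-\frac54$. Any other factor contributes
$\kappa$ times its dimension minus its $Q$ charge. All these terms are non-negative.
This case includes $D'=0$, a direct contribution to the potential.

For $j\leq0$ it is enough to show that $x\geq|k|/4$.
\begin{itemize}
\item If $D'\geq5$, then $x\geq\frac52(D'-4)\geq D'/2$, while $|k|\leq2D'/3$.
\item If $D'=4$, then $|k|\leq2$, and $x=K\geq1$ whenever $k\neq0$.
\item If $D'=3$, SM gauge invariance leaves only $\psi_1\psi_1$ and its conjugate,
which has the same $|\ell|$. The former has $\nu=6j+2$. For $j=0$ this gives
$\ell\geq2\kappa-1$, and for $j\neq0$ it gives $|\ell|\geq4\kappa-3$.
So $x\geq\kappa-1\geq\frac32$.
\item If $D'=2$, then $k=0$ and $r\in\{0,\pm2\}$. Apart from the tuned masses,
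Eq.~(\ref{eq:nur}) gives $|\nu|\geq2$ and $\nu j\geq0$. So $|\ell|\geq2\kappa$ and
$x\geq0$.
\end{itemize}
This proves Eq.~(\ref{eq:x}).

A vacuum diagram depends on the axion only if the sum $J$ of the values of $j$ at
its vertices is non-zero. Up to conjugation we may take $J\geq1$. All anomalon lines
are closed, so the values of $k$ sum to zero. By Eq.~(\ref{eq:x}) the diagram is then
bounded by
\begin{equation}
\mu^4\,\eta^2\,\epsilon^{(2n+1)J}\leq\mu^4\,\eta^2\,\epsilon^{2n+1}
=\frac{\mu^6}{\Lambda^2}\,,
\end{equation}
which is Eq.~(\ref{eq:main}).

\medskip
We add three remarks on this result.
\begin{itemize}
\item The three-loop diagram in which $\phi_{10}^6$ is closed by three insertions of
Eq.~(\ref{eq:muop}) scales as the bound. This is why the exponent is $6n+3$ rather
than the dimension $6n+9$ of $\cal I$.
\item Only two powers of the suppression come from $\Lambda$. The exponent $d$ is
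therefore not the dimension of a purely Planck-suppressed operator, and a comparison
with other models should be made in terms of $f_a$.
\item The PQ symmetry is also anomalous under $\SU(3)_f$. Instantons of either
non-abelian factor with size below $1/M$ generate local gauge-invariant vertices.
These obey Eq.~(\ref{eq:rule}), so they are covered by the same argument, with
$\eta^2$ replaced by the instanton amplitude.
\end{itemize}

\section{Physical axion field}
\label{sec:axion}

\subsection{Decay constant and couplings}

Write $\vev{\chi}=V_\chi e^{i\vartheta_\chi}$, and similarly for $\Delta$ and $\xi$.
Two combinations of the three phases are eaten by gauge bosons. The gauge-invariant
one is
\begin{equation}
\vartheta=\arg{\cal I}=\sum_i w_i\vartheta_i\,,\qquad
(w_\chi,w_\Delta,w_\xi)=(6,\,3,\,-6n)\,.
\end{equation}
A PQ rotation by $\alpha$ shifts $\vartheta$ by $-12\alpha$. Through the anomaly of
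the twelve quark Weyl fields, it shifts the QCD angle by the same amount in absolute
value. Neither $B-L$ nor $F$ has a QCD anomaly. Hence $\vartheta=a/f_a$, up to a sign
and a constant.

Integrating out the gauge bosons minimizes $\sum_iV_i^2(\partial\vartheta_i)^2$ at
fixed $\partial\vartheta$. This gives
$\partial\vartheta_i=w_if_a^2\,\partial\vartheta/(2V_i^2)$, with
\begin{equation}
\label{eq:fa}
\frac1{f_a^2}=\frac12\left(\frac{36}{V_\chi^2}+\frac9{V_\Delta^2}
+\frac{36n^2}{V_\xi^2}\right),
\end{equation}
where electroweak VEVs are neglected. For $V_\xi\to\infty$ one recovers the expression
of Ref.~\cite{DL}, whose VEVs are normalized with an extra $\sqrt2$.

The charged fermions fill complete SO(10) multiplets and $F$ is traceless. The ratio
of the electromagnetic and colour anomalies is therefore $E/N=8/3$. Removing
$\vartheta_\xi$ by an $F$ rotation gives a flavour-dependent coupling,
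\begin{equation}
\label{eq:gF}
g_F\,\frac{\partial_\mu a}{f_a}\,\psi_{16}^\dagger\bar\sigma^\mu F\,\psi_{16}\,,
\qquad |g_F|=\frac{3nf_a^2}{V_\xi^2}\,.
\end{equation}
For equal VEVs $V$, one has $f_a=V/\sqrt{(45+36n^2)/2}$ and
$|g_F|=6n/(45+36n^2)<0.05$.

\subsection{Domain wall number}

We showed above Eq.~(\ref{eq:inv}) that $e^{i\vartheta}$ generates all gauge-invariant
phases of the three singlets. Gauge-inequivalent vacua are thus labelled by
$\vartheta$ modulo $2\pi$. The QCD potential has one minimum on this circle, so
\begin{equation}
N_{\rm DW}=1\,.
\end{equation}
Equivalently, Eq.~(\ref{eq:centre}) identifies the $\mathbb Z_{12}$ left by the anomaly
with the centre of the gauge group, up to fermion parity. This is the Lazarides-Shafi
mechanism \cite{LS}.

Eq.~(\ref{eq:centre}) also holds for $n=1$. The twelve minima counted in Ref.~\cite{DL}
are therefore gauge equivalent too. The identification attempted there used a different
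central element and omitted fermion parity. Whether strings of minimal winding actually
form in the early universe is a separate question \cite{LRS}, which we do not address.

\section{Flavour sector and gauge couplings}
\label{sec:flavour}

\subsection{Fermion masses and mixings}

A Higgs component coupled to families $a$ and $b$ has charge $-F_a-F_b$. This is 0
for the entries 12 and 33, and 1 for the entry 23. Up to corrections of order
$\epsilon$, the Dirac and right-handed Majorana mass matrices thus take the forms
\begin{equation}
\label{eq:texture}
M_{u,d,e,D}=\begin{pmatrix}0&*&0\\ *&0&*\\ 0&*&*\end{pmatrix},\qquad
M_R=\begin{pmatrix}0&M_1&0\\ M_1&0&0\\ 0&0&M_2\end{pmatrix}.
\end{equation}
The quark and lepton matrices receive the contributions of $\phi_{10}$ and
$\phi_{\overline{126}}$ in the ratios $1:1$ and $1:-3$, respectively. The two
bidoublets of $\phi_{120}$ likewise give independent antisymmetric parts to quarks and
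leptons. If the electroweak VEVs of the various components are treated as free
parameters, all starred entries in the four Dirac matrices are independent.

We now show that Eq.~(\ref{eq:texture}) then implies no relation among observables.
For quarks this is the theorem of Branco, Lavoura and Mota \cite{BLM}. It states that
any pair of $3\times3$ mass matrices can be brought to this form by one common
left-handed and two independent right-handed unitary rotations.

For leptons, take an arbitrary $M_e$, with rows labelled by the lepton doublets, and an
arbitrary invertible symmetric $m_\nu$. Put $h=M_eM_e^\dagger$. Two homogeneous quadratic
equations on $\mathbb C^3$ always have a common non-zero solution. Hence there is a unit
vector $u_1$ with
\begin{equation}
u_1^Tm_\nu u_1=0\,,\qquad u_1^T\,h\,m_\nu u_1=0\,.
\end{equation}
The unit vector $u_2\propto(m_\nu u_1)^*$ is orthogonal to $u_1$ by the first equation.
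Complete the pair to a unitary matrix $U=(u_1,u_2,u_3)$, and rotate $m_\nu\to U^Tm_\nu U$
and $M_e\to U^TM_e$. In the new basis $(m_\nu)_{11}=(m_\nu)_{13}=0$. By the second
equation, the first two rows of $M_e$ are orthogonal.

Next choose the right-handed basis with its second vector along the first row of $M_e$,
and its first vector orthogonal to the first and third rows. This puts $M_e$ in the form
(\ref{eq:texture}). Finally, the seesaw formula with $D_{ab}\equiv(M_D)_{ab}$ gives
$(m_\nu)_{11}=(m_\nu)_{13}=0$ and
\begin{align}
-(m_\nu)_{12}&=\frac{D_{12}D_{21}}{M_1}\,,&
-(m_\nu)_{22}&=\frac{D_{23}^2}{M_2}\,,\nonumber\\
-(m_\nu)_{23}&=\frac{D_{21}D_{32}}{M_1}+\frac{D_{23}D_{33}}{M_2}\,,&
-(m_\nu)_{33}&=\frac{D_{33}^2}{M_2}\,.
\end{align}
For any $D_{21}\neq0$, these equations can be solved for the other four entries.

The textures are therefore compatible with any masses and mixings, although they do not
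explain the hierarchies. We have not carried out a fit in terms of the parameters of the
scalar potential.

\subsection{Anomalons}

The anomalons remain very light, as in Refs.~\cite{DL,DLMS}. Their Dirac mixing with the
active neutrinos has $\nu=k=1$ and $j=0$, so $\ell=n+F_1\geq n-1$. It also needs one power
of $1/\Lambda$, and is thus at most of order $v\,\eta\,\epsilon^{n-1}$. For $n=4$ and
$\Lambda=M_{\rm Pl}$ this is $0.1$--$1$ eV in the window found below.

To leave the neutrino spectrum undisturbed, the corresponding coefficient must be of order
$10^{-2}$ or less, and smaller still for a lower cut-off. This choice is radiatively stable,
because the renormalizable theory conserves anomalon number. It plays no role in
Eq.~(\ref{eq:main}).

\subsection{Gauge couplings}

Assumption (A1) allows any $F=0$ component of $\phi_{\overline{126}}$ to be light. This
includes the multiplets $(6,3,\frac13)$ and $(8,2,\pm\frac12)$, which are known to improve
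SO(10) unification \cite{BDLM}. A one-loop estimate shows that they suffice here.

Start from $\alpha_{1,2,3}^{-1}(M_Z)=(59.0,\,29.6,\,8.5)$. Add one doublet at $10^4$ GeV and
two at $2\times10^{13}$ GeV. At $10^{16}$ GeV one finds $(37.3,\,44.8,\,44.5)$. One set of
the three coloured multiplets has $\Delta b=(2,\frac{20}3,\frac{13}2)$, and the flavour sextet
contains two such sets with $F=0$. Placing both at $7\times10^{13}$ GeV, close to $V$, brings
all three couplings to $\alpha^{-1}\simeq34$ at $M=10^{16}$ GeV.

Above $M$, the SO(10) beta function has the coefficient $78+\frac23\dim{\bf R}_n$. For
$n=3,4,5$ this gives a Landau pole near $10M$. Large representations cause a similar
difficulty in the original model, whose perturbativity is discussed in Ref.~\cite{DLMS}.
We therefore give results for $\Lambda=10^{17}$ GeV as well as for $\Lambda=M_{\rm Pl}$.

\section{Axion phenomenology}
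\label{sec:pheno}

For a generic phase, the induced QCD angle is
$|\theta_{\rm eff}|\simeq|\delta\V|/\chi_{\rm top}$, with
$\chi_{\rm top}=(75.5\ {\rm MeV})^4$ \cite{GHVV}. We set the omitted factor in
Eq.~(\ref{eq:main}) to one, taking no credit for loop factors. Then
$|\theta_{\rm eff}|<10^{-10}$ requires
\begin{equation}
\label{eq:mubound}
\mu^2\lesssim8\times10^7\ {\rm GeV}^2\left(\frac{\Lambda}{M_{\rm Pl}}\right)^{2/3},
\qquad M_{\rm Pl}=1.22\times10^{19}\ {\rm GeV}\,.
\end{equation}
By Eq.~(\ref{eq:mA}), the second doublet is then lighter than about 60 TeV for
$\tan\beta\leq50$. Conversely, keeping it above 1--2 TeV requires
$\mu^2\gtrsim10^5\ {\rm GeV}^2$. For equal VEVs,
\begin{equation}
\label{eq:fawindow}
f_a=M\,\sqrt{\frac{2}{45+36n^2}}\,\left(\frac{\mu^2}{M^2}\right)^{1/(2n+1)},
\end{equation}
so the two limits define a window in $f_a$, shown in Table~\ref{tab:window}.

\begin{table}[t]
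$$\begin{array}{ccc|c|cc|c}
n&\dim{\bf R}_n&d&f_a^{\min}&f_a^{\max}\ (\Lambda=M_{\rm Pl})&
f_a^{\max}\ (\Lambda=10^{17})&m_a\ [\mu{\rm eV}]\\ \hline
3&15&21&1.0\times10^{11}&2.7\times10^{11}&1.7\times10^{11}&21\text{--}56\\
4&24&27&5.7\times10^{11}&1.2\times10^{12}&8.3\times10^{11}&4.8\text{--}10\\
5&42&33&1.6\times10^{12}&3.0\times10^{12}&2.2\times10^{12}&1.9\text{--}3.5
\end{array}$$
\caption{High-quality windows from Eq.~(\ref{eq:fawindow}), for $M=10^{16}$ GeV, equal VEVs
and unit coefficients. Scales are in GeV. The mass range refers to $\Lambda=M_{\rm Pl}$ and
uses $m_a=5.7\,\mu{\rm eV}\,(10^{12}\,{\rm GeV}/f_a)$.}
\label{tab:window}
\end{table}

The entries are estimates, since the coefficients are unknown. The upper limit scales as
$M^{(2n-1)/(2n+1)}\Lambda^{2/d}$. It is insensitive to the overall factor in
Eq.~(\ref{eq:main}): for $n=4$, a factor $10^3$ changes it by $10^{3/27}\simeq1.3$.
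A common factor in each insertion of a VEV would instead act as a rescaling of $M$.

For $n=4$, misalignment with an initial angle close to one gives the observed dark matter
density \cite{Borsanyi}. The axion mass is then in the range of cavity haloscopes. We have in
mind PQ breaking before inflation, with a reheating temperature low enough that the anomalons
do not thermalize. The usual isocurvature limit on the scale of inflation applies. In
Refs.~\cite{DL,DLMS}, the high-quality window lies outside the mass range allowed in this
scenario.

Eq.~(\ref{eq:gF}) also induces $K^+\to\pi^+a$. In any basis the matrix elements of $F$ are at
most one in modulus. The vector coupling
$(\partial_\mu a/F^V_{sd})\,\bar s\gamma^\mu d$ therefore has
$|F^V_{sd}|\geq f_a/|g_F|\gtrsim2\times10^{12}$ GeV throughout Table~\ref{tab:window}. This is
above the limit of $6.8\times10^{11}$ GeV derived in Ref.~\cite{MC}. For $n=3$ it is close
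enough to make kaon decays a possible probe.

\section{Conclusions}
\label{sec:concl}

The modest PQ quality found so far in $\SO(10)\times\SU(3)_f$ is not a limitation of the gauge
group. If one Cartan generator of the flavour group survives down to the PQ scale, the UV
contribution to the axion potential is postponed to order $V^{6n+3}$. This follows from a
single inequality, Eq.~(\ref{eq:rule}), valid for every operator of the intermediate theory.
A spinor Higgs in a 24-dimensional flavour representation allows $f_a\simeq10^{12}$ GeV, with
domain wall number one and no additional gauge factor or coloured fermion.

The construction has costs. The scalar spectrum is tuned, the SO(10) coupling becomes strong
about a decade above unification, and the anomalons must mix only weakly with neutrinos.
A fermion mass fit starting from the full potential and a study of the thermal history remain
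to be done. In return, the operator that protects the axion also ties its mass to that of a
second Higgs doublet, which cannot be far above the reach of colliders.

\appendix

\section{A potential with the required vacuum}
\label{app:vacuum}

Represent $\phi_{45}$ by an antisymmetric matrix and $\phi_{54}$ by a symmetric traceless one.
For $c_2>3c_1>0$, consider the following renormalizable sum of squares, with arbitrary positive
weights understood:
\begin{align}
\V_0={}&\tr\big[(\phi_{54}-2M)(\phi_{54}+3M)\big]^2
+\tr\big(\phi_{45}^2+c_1M\phi_{54}+c_2M^2\big)^2\nonumber\\
&+\big(|\Theta|^2-M^2\big)^2
+\sum\big|\Theta^{abc}\Theta^{def}-\Theta^{dbc}\Theta^{aef}\big|^2\nonumber\\
&+\sum\big|A^a{}_d\,\Theta^{dbc}\big|^2+\big(\tr A^2-2M^2\big)^2\,.
\end{align}
The first term and tracelessness force $\phi_{54}=M\,{\rm diag}(2\cdot1_6,\,-3\cdot1_4)$.
The second makes $\phi_{45}$ proportional to a complex structure on each block, with different
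magnitudes. This leaves $\U(3)\times\U(2)\subset\SO(10)$.

The second line forces $\Theta$ to be the cube of a vector, which can be rotated to
$\Theta^{333}=M$. The third line puts $A$ in the SU(2) acting on the first two families and
fixes its norm, so that $A=MF$ up to a gauge transformation. The stabilizer in $\SU(3)_f$
consists of the diagonal matrices whose third entry is a cube root of unity. It is generated by
$\U(1)_F$ and the centre. The global minima thus realize Eq.~(\ref{eq:chain}).

Let a hat denote an adjoint field acting as a Hermitian generator on another multiplet. Add
\begin{align}
\V_1={}&\sum_{\Phi=\phi_{16},\,\phi_{\overline{126}},\,\Xi}
\Big(\big|(\hat\phi_{45}-\omega_\Phi)\Phi\big|^2+\big|(\hat A-MF_\Phi)\Phi\big|^2\Big)\nonumber\\
&+\phi_{10}^\dagger\big[M(\phi_{54}+3M)+\hat A(\hat A-M)\big]\phi_{10}+M^2|\phi_{120}|^2\,.
\end{align}
Here $F_\Phi=n,\,0,\,1$ respectively, and $\omega_\Phi$ is the eigenvalue of
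$\vev{\hat\phi_{45}}$ on the SM singlet in $\Phi$. Since $F(F-1)\geq0$ for integer $F$, the
resulting mass matrices are non-negative. For generic $c_1/c_2$ their kernels consist of $\chi$,
two copies each of $\Delta$ and $\xi$, and the doublets of $\phi_{10}$ with $F=0$ or 1. All other
components of these multiplets have masses of order $M$. No cubic coupling among the light fields
is generated at tree level. Assumption (A1) is satisfied, and negative squared masses of order
$V^2$, together with positive quartic couplings, give the three singlets their VEVs.

The other allowed couplings and the loop corrections can be included as perturbations. They mix
the doublets of $\phi_{10}$ with those of $\phi_{120}$ and $\phi_{\overline{126}}$. They also mix
and split the duplicate states, for instance through
$\epsilon_{afe}\,\phi^{*ab}A^f{}_b\,\Theta^{ecd}\phi_{cd}$, which connects the entries 12 and 33
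of a sextet.

Keeping one light state in each of the seven sectors of Eq.~(\ref{eq:light}) requires seven
conditions. These are met by adjusting
\begin{equation}
|\phi_{16}|^2\,,\quad|\phi_{\overline{126}}|^2\,,\quad|\Xi|^2\,,\quad
\phi_{10}^\dagger\{1,\ \hat\phi_{45},\ \hat A,\ \hat\phi_{45}\hat A\}\phi_{10}\,,
\end{equation}
which shift the seven masses independently. The two cubic couplings
$\xi H^{(1)\dagger}_{u,d}H^{(0)}_{u,d}$ are set to order $V$ with
$\phi_{10}^\dagger\{\hat\Xi,\ \hat\phi_{45}\hat\Xi\}\phi_{10}$. Two further conditions bring one
up-type and one down-type doublet down to the scale $\mu$, and a last one fixes the electroweak
scale. None of these conditions involves a PQ-breaking coefficient.

\end{document}
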